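\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dens}{\mathfrak P}
\newcommand{\cL}{\mathscr L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfN}{\mathsf N}
\newcommand{\sfH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\EVI}{\mathrm{EVI}}
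\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Convex gradient flows]{Characterisation of convex gradient flows\\ for a given functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a functional that decreases along a flow. Is there a metric in which the flow is the gradient flow of $f$, and $f$ is $\lambda$-convex? We show that the supremum of the admissible $\lambda$ is the best constant in the Bakry--\'Emery inequality $\ddot f+2\lambda\dot f\ge0$ along trajectories. We prove this for gradient flows of Morse functions on manifolds. We also prove it for semigroups with one equilibrium on general spaces, which we embed in an explicit gradient flow on a Hilbert space. As an application, a finite-dimensional ergodic Lindblad equation is a gradient flow of the von Neumann relative entropy, in the sense of the evolution variational inequality, if and only if it satisfies a modified logarithmic Sobolev inequality. The distance can be taken geodesic, and Riemannian on the invertible states other than the stationary one. The condition of \textsc{bkm}-detailed balance decides whether it can be made smooth at that last point.
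\end{abstract}

\maketitle

\section{Introduction}

We study the following inverse problem.
\begin{quote}
\emph{Let $X$ be a vector field and $f$ a function on a manifold $M$, and let $\lambda\in\R$. Is there a Riemannian metric $g$ such that $X$ is the gradient of $f$ and $\Hess_g f>\lambda g$?}
\end{quote}
Brooks and Maas \cite{BM} solved the problem without the condition on the Hessian. That condition, however, is the reason why gradient structures are useful. Contraction estimates, stability, and error bounds for variational time discretisations all rest on geodesic $\lambda$-convexity \cite{AGS,MS}, and the construction in \cite{BM} gives no information about it.

There are two obstructions that do not depend on the metric. First, if $X$ is the gradient of $f$, then $Xf=g(X,X)$ and $X^2f=2\Hess_gf(X,X)$. The Hessian in the direction of the flow is therefore determined by $X$ and $f$. Second, at a critical point the eigenvalues of the Hessian are those of the linearisation of $X$. Our main result says that there is no other obstruction.

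\begin{theorem}[Main result]\label{thm:main}
Let $X$ and $f$ satisfy Assumption \ref{ass:smooth} below, and let $\lambda\in\R$. There is a smooth Riemannian metric $g$ such that $X$ is the gradient of $f$ and $\Hess_gf>\lambda g$ at every point, if and only if the following conditions hold:
\begin{enumerate}[$(i)$]
\item $X^2f>2\lambda Xf$ at every non-critical point of $f$;
\item at every critical point of $f$, all eigenvalues of the linearisation of $X$ exceed $\lambda$.
\end{enumerate}
\end{theorem}

Condition $(i)$ is the strict form of the inequality behind the method of Bakry and \'Emery \cite{BE}. For a semigroup $(S_t)_{t\ge0}$ and a functional $f$, define the \emph{convex decay constant} $\kappa\in[-\infty,\infty]$ as the supremum of all $\lambda$ such that, for every initial point $x$,
\begin{equation}\label{eq:BE}
\ddot h+2\lambda\dot h\ge0\quad\text{on }(0,\infty),\qquad\text{where }h(t):=f(S_tx),
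\end{equation}
in the sense of distributions. It is a basic fact of Otto's calculus that $\lambda$-convexity implies \eqref{eq:BE}; see \cite{OV}. Theorem \ref{thm:main} is a converse: an inequality along single trajectories yields convexity in all directions, once the metric is chosen well.

The proof is based on a correspondence between two problems. If $X$ is the gradient of $f$ for $g$, then $Q=2(\Hess_gf-\lambda g)$ maps $X$ to the differential of the \emph{deficit} $F=Xf-2\lambda f$. So a strictly $\lambda$-convex gradient structure for $f$ gives an ordinary gradient structure for $F$. We reverse this step by integrating $Q$ along the flow. The integral need not be smooth, and we regularise it by a cut-off in time that preserves the gradient identity exactly.

\subsection*{Gradient flows in metric spaces}

Beyond manifolds, the strongest notion of gradient flow is the \emph{evolution variational inequality}. A semigroup on a metric space $(E,d)$ is an \emph{$\EVI_\lambda$ flow} of a lower semicontinuous functional $f:E\to\R$ if its trajectories are continuous and
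\begin{equation}\label{eq:EVI}
\frac12\frac{\mathrm d^+}{\mathrm dt}d^2(S_tx,y)+\frac\lambda2d^2(S_tx,y)\le f(y)-f(S_tx)
\qquad(x,y\in E,\ t\ge0).
\end{equation}
Such a flow is $\lambda$-contractive, and $f$ is $\lambda$-convex along all geodesics \cite[Section 3]{DS}. The inverse problem has the same answer in this setting, with no restriction on the dimension.

\begin{theorem}\label{thm:metric}
Under Assumption \ref{ass:metric} below, $\kappa$ is the supremum of all $\lambda$ for which $(S_t)$ is an $\EVI_\lambda$ flow of $f$ with respect to some distance on $E$. For each $\lambda<\kappa$, the distance can be obtained from an injection of $E$ into a Hilbert space that is continuous on the sublevel sets of $f$.
\end{theorem}

\subsection*{Application to Markov semigroups}

\subsubsection*{Classical Markov chains}

An irreducible finite Markov chain is the gradient flow of the relative entropy for a smooth metric if and only if it is reversible \cite{Maas,Mie11,Die}. The metric of \cite{Maas,Mie11} is a discrete transport metric, and the modulus of convexity of the entropy in this metric is the entropic Ricci curvature \cite{EM,Mie13}. Convex entropy decay was proved for many chains in \cite{CDP,Con}. Those arguments were later strengthened to curvature bounds, for particular classes of chains, in \cite{FM,Ped}.

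We show that such a strengthening is always possible if one may deform the metric by a bounded factor. For every reversible chain and every $\lambda<\kappa$, the entropy is $\lambda$-convex in a gradient structure that is bi-Lipschitz equivalent to the transport metric (Corollary \ref{cor:bilip}). Moreover, every irreducible chain, \emph{reversible or not}, is an $\EVI$ flow of the entropy in a geodesic space. This is a special case of the next theorem.

\subsubsection*{Quantum Markov semigroups}

Let $\cA\neq\C\mathbf 1$ be a unital $*$-subalgebra of the complex $d\times d$ matrices. Write $\Dens$ for its density matrices and $\Dens_+$ for the invertible ones. Let $\cL$ generate a quantum Markov semigroup on $\cA$, and let $S_t=e^{t\cL^\dagger}$ be the solution operator of the Lindblad equation $\dot\rho=\cL^\dagger\rho$. We assume that the semigroup is \emph{ergodic}: it has a unique stationary state $\sigma$, and $\sigma\in\Dens_+$. The relative entropy and the entropy production are
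\[
H(\rho):=\Tr[\rho(\log\rho-\log\sigma)],\qquad I(\rho):=-\Tr[(\log\rho-\log\sigma)\cL^\dagger\rho].
\]
We say that \textsc{bkm}-detailed balance holds if $\cL$ is selfadjoint for the scalar product $(A,B)\mapsto\int_0^1\Tr[\sigma^{1-s}A^*\sigma^sB]\dd s$.

Under the stronger condition of \textsc{gns}-detailed balance, the Lindblad equation is the gradient flow of $H$ for a transport metric \cite{CM17,MM}. It is the gradient flow of $H$ for \emph{some} smooth metric on $\Dens_+$ if and only if \textsc{bkm}-detailed balance holds \cite[Theorem 2.9]{CM20}, \cite[Theorem 1.2]{BM}. The latter result controls neither the Hessian of $H$ nor the metric near the boundary of $\Dens$. We obtain both, for a larger class of generators. Below, $|\cdot|$ is the Hilbert--Schmidt norm, and $\kappa$ is the convex decay constant of $H$.

\begin{theorem}\label{thm:QMS}
For an ergodic Lindblad equation the following statements are equivalent:
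\begin{enumerate}[$(1)$]
\item A modified logarithmic Sobolev inequality holds: $2\alpha H\le I$ on $\Dens_+$ for some $\alpha>0$.
\item $\kappa>-\infty$.
\item $(S_t)$ is an $\EVI_\lambda$ flow of $H$ for some distance on $\Dens$ and some $\lambda\in\R$.
\end{enumerate}
Suppose that they hold. Put $M=\Dens_+$ if \textsc{bkm}-detailed balance holds, and $M=\Dens_+\setminus\{\sigma\}$ otherwise. Any $\lambda$ in $(3)$ satisfies $\lambda\le\kappa$. Conversely, for every $\lambda<\kappa$ there is a smooth metric $g$ on $M$ with the following properties:
\begin{enumerate}[$(a)$]
\item The Lindblad equation is the gradient flow equation of $H$, and $\Hess_gH>\lambda g$.
\item The Riemannian distance extends to a geodesic distance $W$ on $\Dens$, and there are constants $c,C>0$ with $c|\rho-\nu|\le W(\rho,\nu)\le C|\rho-\nu|^{1/2}$.
\item $(S_t)$ is an $\EVI_\lambda$ flow of $H$ in $(\Dens,W)$, and $H$ is $\lambda$-convex along all geodesics.
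\end{enumerate}
\end{theorem}

By \cite{CM20}, the point $\sigma$ cannot be added to $M$ when \textsc{bkm}-detailed balance fails. Detailed balance is thus a condition for regularity of the metric at a single point. Statement $(1)$ holds under \textsc{bkm}-detailed balance and for all irreducible Markov chains. It also holds for all ergodic \textsc{kms}-symmetric semigroups on full matrix algebras \cite[Theorem 3.1]{LWW}, but it can fail for other ergodic semigroups \cite[Section 4]{LWW}.

The analytic core of Theorem \ref{thm:QMS} is an estimate that holds for every Lindblad generator: the second time derivative of the entropy is bounded below, uniformly up to the boundary of $\Dens$. We also show that the metric cannot in general be of transport type. Already for a qubit with \textsc{bkm}-detailed balance, there may be no gradient structure with a jointly convex action (Proposition \ref{prop:notransport}).

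\subsection*{Structure of the paper}

Section \ref{sec:results} gives the assumptions, a precise form of Theorem \ref{thm:metric}, and comments on related work. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:metric} in Section \ref{sec:hilbert}. Section \ref{sec:QMS} treats quantum Markov semigroups.

\section{Main results}\label{sec:results}

For a symmetric $2$-tensor $b$ we write $b[Z]:=b(Z,Z)$, and $bX$ denotes the $1$-form $b(X,\cdot)$. So $X$ is the gradient of $f$ for $g$ if and only if $gX=\mathrm df$. Let $X$ and $f$ be smooth, let $S_t$ be the flow of $\dot x=-X(x)$, and let $\sfN$ be the critical set of $f$.

\begin{assumption}\label{ass:smooth}\mbox{}
\begin{enumerate}[$(i)$]
\item There is a smooth Riemannian metric $g_0$ with $g_0X=\mathrm df$.
\item The flow exists for all $t\ge0$, and $\bigcup_{t\ge0}S_t(K)$ is relatively compact for every compact $K\subseteq M$.
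\end{enumerate}
\end{assumption}

Given $(i)$, condition $(ii)$ is automatic if $f$ has compact sublevel sets. Condition $(i)$ is obviously necessary in Theorem \ref{thm:main}, and it is the subject of \cite[Theorem 1.1]{BM}. That theorem assumes that the critical points are non-degenerate and that $X$ and $\mathrm df$ are analytic near them. It states that $(i)$ holds if and only if $Xf>0$ outside $\sfN$, $X=0$ on $\sfN$, and at each critical point the Hessian of $f$ equals $\bar g(\Lambda\,\cdot,\cdot)$ for a scalar product $\bar g$. Here $\Lambda$ is the linearisation of $X$.

Theorem \ref{thm:main} allows an arbitrary critical set. For Morse functions it takes a simpler form.

\begin{corollary}[Morse functions]\label{cor:morse}
Let Assumption \ref{ass:smooth} hold, and let all critical points of $f$ be non-degenerate. Then
\[
\sup\big\{\lambda:\ gX=\mathrm df\text{ and }\Hess_gf\ge\lambda g\text{ for some smooth metric }g\big\}
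=\inf_{M\setminus\sfN}\frac{X^2f}{2Xf}=\kappa .
\]
\end{corollary}

\begin{proof}
The second equality restates \eqref{eq:BE}. For any gradient structure $g$ we have $X^2f/(2Xf)=\Hess_gf[X]/g[X]$, which gives ``$\le$'' in the first. Now approach a critical point in the direction of an eigenvector of $\Lambda$. The eigenvalue is non-zero, so the quotient converges to it. Hence all eigenvalues are at least $\kappa$, and Theorem \ref{thm:main} applies to every $\lambda<\kappa$.
\end{proof}

We turn to general spaces.

\begin{assumption}\label{ass:metric}
The space $E$ is separable and metrisable, and $(S_t)_{t\ge0}$ is a semigroup on $E$ with $S_0=\mathrm{id}$ such that $(t,x)\mapsto S_tx$ is continuous. The functional $f:E\to[0,\infty)$ satisfies:
\begin{enumerate}[$(i)$]
\item $f$ vanishes at exactly one point $\bar x$;
\item for each $x$, the function $t\mapsto f(S_tx)$ is continuous on $[0,\infty)$ and tends to $0$ as $t\to\infty$;
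\item for each $t>0$, the function $f\circ S_t$ is continuous on every sublevel set of $f$.
\end{enumerate}
\end{assumption}

On the Hilbert space $\sfH:=L^2((0,\infty);\ell^2)$ consider the lower semicontinuous $\lambda$-convex functional
\[
\Phi_\lambda(v):=\int_0^\infty|v(u)|\dd u+\frac\lambda2\|v\|_\sfH^2\in(-\infty,\infty].
\]
Its gradient flow turns out to contain every semigroup with convex decay.

\begin{theorem}[A universal convex gradient flow]\label{thm:hilbert}
Let Assumption \ref{ass:metric} hold and let $\lambda<\kappa$. There is an injective map $\Psi:E\to\sfH$, continuous on every sublevel set of $f$, such that
\begin{enumerate}[$(i)$]
\item $f=\Phi_\lambda\circ\Psi$;
\item for every $x\in E$, the curve $t\mapsto\Psi(S_tx)$ is the gradient flow of $\Phi_\lambda$ in $\sfH$ starting at $\Psi(x)$.
\end{enumerate}
In particular, $\Psi$ is a homeomorphism onto its image on each compact sublevel set.
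\end{theorem}

\begin{example}
Consider the heat flow on the torus $(\R/2\pi\mathbb Z)^n$. Let $f$ be the entropy relative to the uniform measure, and let $E$ be the set of probability measures of finite entropy, with the weak topology. The torus is flat, so $f$ is not $\lambda$-convex in the Wasserstein distance for any $\lambda>0$ \cite{RS}. On the other hand, $\ddot h=2\int\rho|\nabla^2\log\rho|^2$. For $\rho=u^2$, a classical integration by parts and Wirtinger's inequality give
\[
\int\rho\,(\partial_i^2\log\rho)^2=4\int(\partial_i^2u)^2+\frac43\int\frac{(\partial_iu)^4}{u^2}\ge4\int(\partial_iu)^2=\int\rho\,(\partial_i\log\rho)^2 .
\]
Thus $\kappa\ge1$, and the heat flow is an $\EVI_\lambda$ flow of the entropy in a Hilbertian distance for every $\lambda<1$.
\end{example}

\begin{remark}
The metrics that we construct depend on $\lambda$ and are not canonical. Our results identify the best modulus of convexity with $\kappa$, but they give no method to compute $\kappa$, which can be negative even for reversible chains \cite{CDP}. We make no claim about the endpoint $\lambda=\kappa$, where a further obstruction appears. If $\Hess_gf\ge\lambda g$, then \eqref{eq:deficit} below and the Cauchy--Schwarz inequality force $\mathrm dF$ to vanish wherever $XF$ does.
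\end{remark}

Converse theorems for \emph{contraction} have a long history, going back to Bessaga's converse of the Banach fixed point theorem \cite{Bes}. For differential equations, contraction metrics are constructed by integrating a positive tensor along the flow; see, e.g., \cite{Gie}. We borrow this integral. Those results do not ask that the flow be the gradient flow of a prescribed functional, and it is this constraint that produces the obstruction \eqref{eq:BE}. Gradient structures away from critical points were constructed in \cite{BCF}, and Lemma \ref{lem:local} is a variant of that construction. Which decay rates are possible for convex gradient flows in Hilbert spaces was studied in \cite{SW}.

\section{Proof of the main result}\label{sec:proof}

Fix $\lambda\in\R$. Define the deficit $F$, and an operator $\cD$ on symmetric $2$-tensors, by
\[
F:=Xf-2\lambda f,\qquad \cD b:=\Lie_Xb-2\lambda b .
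\]
If $gX=\mathrm df$, then
\begin{equation}\label{eq:deficit}
\cD g=2(\Hess_gf-\lambda g)\qquad\text{and}\qquad(\cD g)X=\mathrm dF .
\end{equation}
The first identity is the usual formula for the Hessian. The second holds because $\Lie_X$ commutes with $\mathrm d$ and with contraction by $X$. Since $S_t$ is the flow of $-X$, we also have
\begin{equation}\label{eq:flow}
\partial_t\big(e^{2\lambda t}S_t^*b\big)=-e^{2\lambda t}S_t^*\cD b=-\cD\big(e^{2\lambda t}S_t^*b\big).
\end{equation}

We begin with gradient structures away from critical points.

\begin{lemma}\label{lem:local}
Let $B$ be a smooth metric and $u$ a smooth function on an open set on which $Xu>0$. Then
\[
B^u[Z]:=\frac{\mathrm du(Z)^2}{Xu}+B[Z]-\frac{B(X,Z)^2}{B[X]}
\]
is a smooth metric with $B^uX=\mathrm du$. Suppose that at some point
\begin{equation}\label{eq:compare}
B[X]\le k\,Xu\qquad\text{and}\qquad\mathrm du(Z)^2\le k\,(Xu)\,B[Z]\quad\text{for all }Z.
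\end{equation}
Then $(2k^2+2k+1)^{-1}B\le B^u\le(k+1)B$ at that point.
\end{lemma}

\begin{proof}
Write $Z=aX+Z'$ with $B(X,Z')=0$, so that $B^u[Z]=\mathrm du(Z)^2/Xu+B[Z']$. The first assertion and the upper bound follow at once. For the lower bound, note that
\[
a^2B[X]\le ka^2Xu=k\,\frac{(\mathrm du(Z)-\mathrm du(Z'))^2}{Xu}\le2k\,\frac{\mathrm du(Z)^2}{Xu}+2k^2B[Z'].\qedhere
\]
\end{proof}

The next proposition turns a gradient structure for $F$ into a convex gradient structure for $f$.

\begin{proposition}\label{prop:key}
Suppose that the flow exists for all $t\ge0$. Let $g_0$ and $Q$ be smooth metrics with $g_0X=\mathrm df$ and $QX=\mathrm dF$. Assume that for $b\in\{g_0,\cD g_0,Q\}$ and on every compact set, $e^{2\lambda t}S_t^*b$ tends to $0$ uniformly at an exponential rate. Define the continuous metric
\[
g_\infty:=\int_0^\infty e^{2\lambda t}S_t^*Q\dd t .
\]
Then there is a smooth metric $g$ with
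\[
gX=\mathrm df,\qquad\Hess_gf>\lambda g,\qquad\tfrac12g_\infty\le g\le2g_\infty .
\]
\end{proposition}

\begin{proof}
Put $R:=\cD g_0-Q$ and $R_t:=e^{2\lambda t}S_t^*R$. By \eqref{eq:deficit} we have $RX=0$. The flow preserves $X$, so $R_tX=0$ for all $t$. By \eqref{eq:flow} and the decay assumption,
\begin{equation}\label{eq:resolvent}
g_0=\int_0^\infty e^{2\lambda t}S_t^*\cD g_0\dd t,\qquad\text{hence}\qquad g_\infty=g_0-\int_0^\infty R_t\dd t .
\end{equation}

Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For a smooth function $T:M\to(0,\infty)$, to be chosen, set
\[
g:=g_0-\int_0^\infty\chi(t-T)R_t\dd t .
\]
Locally the integral runs over a bounded interval, so $g$ is smooth. Whatever $T$ is, we have $gX=\mathrm df$. Using $\cD R_t=-\partial_tR_t$ and integrating by parts, we find
\begin{equation}\label{eq:errors}
\cD g=Q-(1-XT)\int_0^\infty\chi'(t-T)R_t\dd t,\qquad
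g-g_\infty=\int_0^\infty\big(1-\chi(t-T)\big)R_t\dd t .
\end{equation}

It remains to choose $T$. Let $(\psi_j)_{j\ge1}$ be a locally finite partition of unity with compact supports. Write $\|\cdot\|_b$ for the operator norm relative to a metric $b$. By the exponential decay there are numbers $T_j>0$ such that, on the support of $\psi_j$ and for all $s\ge T_j$,
\begin{equation}\label{eq:small}
(1+s^2)\sup_{t\ge s}\|R_t\|_Q\le\frac12,\qquad\int_s^\infty\|R_t\|_{g_\infty}\dd t\le\frac12 .
\end{equation}
Increase $T_j$ so that $|X\psi_j|\le2^{-j}T_j$, and define $1/T:=\sum_j\psi_j/T_j$. Then $|X(1/T)|\le1$, that is, $|XT|\le T^2$. At each point $x$ we have $T(x)\ge T_j$ for some $j$ with $\psi_j(x)>0$, so \eqref{eq:small} holds at $x$ with $s=T(x)$. Now \eqref{eq:errors} gives $\cD g\ge\frac12Q$ and $\|g-g_\infty\|_{g_\infty}\le\frac12$. Thus $g$ is a metric, and $\Hess_gf>\lambda g$ by \eqref{eq:deficit}.
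\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ be any metric with $gX=\mathrm df$. By \eqref{eq:deficit} we have $\cD g[X]=XF=X^2f-2\lambda Xf$. At a critical point we have $\Hess_gf=g(\Lambda\,\cdot,\cdot)$, so $\cD g$ is positive definite there if and only if all eigenvalues of $\Lambda$ exceed $\lambda$. This proves that $(i)$ and $(ii)$ are necessary.

Now assume $(i)$ and $(ii)$. Then $\cD g_0$ is positive definite on an open neighbourhood $U$ of $\sfN$, and $XF>0$ outside $\sfN$. Choose a smooth function $\eta:M\to[0,1]$, supported in $U$ and equal to $1$ near $\sfN$. By \eqref{eq:deficit} and Lemma \ref{lem:local}, the tensor
\begin{equation}\label{eq:Q}
Q:=\eta\,\cD g_0+(1-\eta)B^F
\end{equation}
is a smooth metric with $QX=\mathrm dF$, for any choice of the auxiliary metric $B$.

We check the decay assumption of Proposition \ref{prop:key}. Let $K$ be compact, and let $K'$ be the closure of its forward orbit, which is compact too. There are $\mu>\lambda$ and an open set $U'\supseteq\sfN\cap K'$ such that $\Hess_{g_0}f\ge\mu g_0$ on $U'$. On $K'\setminus U'$ the function $Xf$ is bounded away from zero, while $f$ is bounded on $K'$. Hence the total time that a trajectory starting in $K$ spends outside $U'$ is uniformly bounded. Since $\partial_tS_t^*g_0=-2S_t^*\Hess_{g_0}f$, Gronwall's lemma gives
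\[
S_t^*g_0\le Ce^{-2\mu t}g_0\qquad\text{on }K.
\]
On $K'$ the tensors $\cD g_0$ and $Q$ are bounded by multiples of $g_0$. So Proposition \ref{prop:key} applies and yields the required metric.
\end{proof}

For later use we record how a Hessian bound yields \eqref{eq:EVI} on a manifold that need not be complete. The argument is that of Daneri and Savar\'e \cite[Section 2]{DS}.

\begin{lemma}\label{lem:EVI}
Let $(M,g)$ be connected, with Riemannian distance $d_g$. Suppose that $gX=\mathrm df$, that $\Hess_gf\ge\lambda g$, and that the flow exists for all $t\ge0$. Then
\begin{equation}\label{eq:intEVI}
d_g^2(S_tx,y)+2t\big(f(S_tx)-f(y)\big)\le d_g^2(x,y)\int_0^1e^{-2\lambda st}\dd s\qquad(x,y\in M,\ t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:deficit} and \eqref{eq:flow} we have $S_t^*g\le e^{-2\lambda t}g$. Let $\gamma:[0,1]\to M$ be a piecewise smooth curve of constant speed from $y$ to $x$, and put $\beta(s):=S_{st}\gamma(s)$. Then $\dot\beta+tX(\beta)=\mathrm DS_{st}\,\dot\gamma$. Taking squared norms gives
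\[
g[\dot\beta]+2t\,\partial_sf(\beta)\le e^{-2\lambda st}g[\dot\gamma].
\]
Integrate over $s$ and take the infimum over $\gamma$.
\end{proof}

\section{Embedding in a Hilbert space}\label{sec:hilbert}

The idea is to describe a point by the times at which its deficit falls below each level, and by its position at those times. The flow reduces all these times at unit speed and leaves the positions unchanged.

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Choose $\mu\in(\lambda,\kappa)$ such that \eqref{eq:BE} holds with $\mu$.

\smallskip
\emph{The deficit.}
Fix $x\in E$ and let $h(t)=f(S_tx)$. Inequality \eqref{eq:BE} says that $h$ is convex as a function of $\int_0^te^{-2\mu s}\dd s$. So $h$ is locally Lipschitz on $(0,\infty)$, its right derivative $\dot h$ is right-continuous, and $e^{2\mu t}\dot h$ is non-decreasing. Since $h\ge0$ and $h\to0$, it follows that $\dot h\le0$, and that $\dot h<0$ as long as $h>0$.

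By \eqref{eq:BE} the function $-\dot h-2\mu h$ is non-increasing. Its limit is $0$, because $\dot h$ is integrable and $h\to0$. It is therefore non-negative, and
\begin{equation}\label{eq:hdecay}
h(t)\le\min\{1,e^{-2\mu t}\}\,f(x).
\end{equation}
For $t>0$ define
\[
\varphi_x(t):=-\dot h(t)-2\lambda h(t)=\big(-\dot h(t)-2\mu h(t)\big)+2(\mu-\lambda)h(t).
\]
This function is right-continuous and tends to $0$. It is positive and strictly decreasing as long as $h>0$, and it vanishes afterwards. By \eqref{eq:hdecay} we have $e^{2\lambda t}h(t)\to0$, so
\begin{equation}\label{eq:tail}
\int_r^\infty e^{2\lambda s}\varphi_x(s)\dd s=e^{2\lambda r}h(r)\qquad(r\ge0).
\end{equation}

\smallskip
\emph{Definition of $\Psi$.}
For $u>0$ put $T_x(u):=\inf\{t>0:\varphi_x(t)\le u\}$. For $t>0$ we have $T_x(u)>t$ if and only if $\varphi_x(t)>u$. The semigroup property gives $T_{S_tx}=(T_x-t)_+$.

A separable metrisable space embeds in $\ell^2$. Hence there is a continuous injection $\omega$ of $E$ into the unit sphere of $\ell^2$. Define
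\[
\Psi(x)(u):=\zeta\big(T_x(u)\big)\,\omega\big(S_{T_x(u)}x\big),\qquad\text{where }\zeta(t):=\int_0^te^{\lambda s}\dd s .
\]
We have $\zeta(t)^2=2\int_0^te^{2\lambda s}\int_0^se^{-\lambda r}\dd r\dd s$. By Tonelli's theorem and \eqref{eq:tail},
\begin{equation}\label{eq:norm}
\|\Psi(x)\|_\sfH^2=2\int_0^\infty e^{2\lambda s}\varphi_x(s)\int_0^se^{-\lambda r}\dd r\dd s=2\int_0^\infty e^{\lambda r}h(r)\dd r .
\end{equation}
This is finite by \eqref{eq:hdecay}. In the same way, the identity $\zeta(t)+\frac\lambda2\zeta(t)^2=\int_0^te^{2\lambda s}\dd s$ gives
\[
\Phi_\lambda(\Psi(x))=\int_0^\infty e^{2\lambda s}\varphi_x(s)\dd s=f(x),
\]
which is $(i)$.

\smallskip
\emph{The gradient flow.}
Let $v_t:=\Psi(S_tx)$. Fix $u$, and abbreviate $T=T_x(u)$ and $\omega_0=\omega(S_Tx)$. Then $v_t(u)=\zeta((T-t)_+)\,\omega_0$. For $t<T$ this vector solves $\dot v=-\omega_0-\lambda v$, and for $t\ge T$ it is zero. Hence, for $w\in\ell^2$ and $t\ne T$,
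\[
\frac12\partial_t|v_t(u)-w|^2+\frac\lambda2|v_t(u)-w|^2\le\Big(|w|+\frac\lambda2|w|^2\Big)-\Big(|v_t(u)|+\frac\lambda2|v_t(u)|^2\Big).
\]
Take $w=w(u)$ for a function $w\in\sfH$ with $\Phi_\lambda(w)<\infty$, and integrate in $t$ and $u$. All terms are integrable, because $|v_t|\le|v_0|\in L^1\cap L^2$. The same bound shows that $t\mapsto v_t$ is continuous in $\sfH$, and $\Phi_\lambda(v_t)=h(t)$ is continuous by assumption. We obtain \eqref{eq:EVI} in $\sfH$ for the curve $(v_t)$ and every such $w$. This inequality characterises the gradient flow of $\Phi_\lambda$, so $(ii)$ holds.

\smallskip
\emph{Injectivity.}
Suppose that $\Psi(x)=\Psi(y)$. If this element is zero, then $x=y=\bar x$ by $(i)$. Otherwise $x\neq\bar x$. For almost every $u$ with $T_x(u)>0$ we then have $T_y(u)=T_x(u)$ and $S_{T_x(u)}x=S_{T_x(u)}y$. Since $\varphi_x$ is strictly decreasing near $0$, the set $\{u:0<T_x(u)\le\eps\}$ has positive measure for every $\eps>0$. So $S_tx=S_ty$ for arbitrarily small $t$, and $x=y$.

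\smallskip
\emph{Continuity.}
Let $x_n\to x$ within a sublevel set. Then $f(S_tx_n)\to f(S_tx)$ for all $t>0$. Up to a common change of the time variable these are convex functions. Their derivatives therefore converge outside a countable set, and $\varphi_{x_n}\to\varphi_x$ outside that set.

For each $u>0$ we have $\varphi_x(t)>u$ when $t<T_x(u)$, and $\varphi_x(t)<u$ when $t>T_x(u)$. It follows that $T_{x_n}(u)\to T_x(u)$, and so $\Psi(x_n)\to\Psi(x)$ pointwise. The norms converge as well, by \eqref{eq:hdecay}, \eqref{eq:norm}, and dominated convergence. Hence $\Psi(x_n)\to\Psi(x)$ in $\sfH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
For $\lambda<\kappa$, take $d(x,y):=\|\Psi(x)-\Psi(y)\|_\sfH$. For the converse we use \cite[Theorem 3.5]{MS}. Along an $\EVI_\lambda$ flow in any metric space, $h$ is locally Lipschitz on $(0,\infty)$, its right derivative is $-|\partial f|^2(S_tx)$, and $e^{\lambda t}|\partial f|(S_tx)$ is non-increasing. Here $|\partial f|$ is the metric slope. These facts imply \eqref{eq:BE}, so $\lambda\le\kappa$.
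\end{proof}

\section{Application to quantum Markov semigroups}\label{sec:QMS}

We now prove Theorem \ref{thm:QMS}. The tangent space of $\Dens_+$ is $\cT:=\{A\in\cA:A=A^*,\ \Tr A=0\}$. We take $f=H$ and $X(\rho)=-\cL^\dagger\rho$, so that $XH=I$. Constants $c,C>0$ may depend on $\cL$ and $\lambda$, but not on the state.

We use two standard facts. The entropy production $I$ is non-negative and convex \cite{Spo}. Ergodicity implies that $S_t\to0$ on $\cT$.\footnote{If $\cL U=i\vartheta U$ with $\vartheta\in\R\setminus\{0\}$ and $U\ne0$, then the Schwarz inequality and ergodicity show that $U$ is a multiple of a unitary in the multiplicative domain of the semigroup. All $in\vartheta$ with $n\ge1$ would then be eigenvalues, which is impossible.} Let $p(\rho)$ be the least eigenvalue of $\rho$. Since $\rho\ge p(\rho)\sigma$, positivity gives
\begin{equation}\label{eq:pmin}
p(S_t\rho)\ge p(\rho)\,p(\sigma)\qquad(t\ge0).
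\end{equation}

For $\rho\in\Dens_+$ with eigenvalues $p_1,\dots,p_d$, we write matrices in an orthonormal eigenbasis $(e_a)$ of $\rho$ and set
\[
\ip{A,A'}_\rho:=\sum_{a,b}\theta_{ab}\overline{A_{ab}}A'_{ab},\qquad\theta_{ab}:=\frac{\log p_a-\log p_b}{p_a-p_b},
\]
with $\theta_{ab}=1/p_a$ if $p_a=p_b$. This scalar product is the Hessian of $H$ at $\rho$. By \cite[Lemma 6.1]{BM}, \textsc{bkm}-detailed balance is equivalent to selfadjointness of $\cL^\dagger$ for $\ip{\cdot,\cdot}_\sigma$. With $\xi:=\log\rho-\log\sigma$, differentiation gives, for $Z\in\cT$,
\begin{equation}\label{eq:derivatives}
\begin{gathered}
\mathrm dH(Z)=\Tr[\xi Z],\qquad\mathrm dI(Z)=-\Tr[\xi\cL^\dagger Z]-\ip{Z,\cL^\dagger\rho}_\rho,\\
X^2H=\|\cL^\dagger\rho\|_\rho^2+\Tr[\xi(\cL^\dagger)^2\rho].
\end{gathered}
\end{equation}

\subsection{Semiconvexity of the entropy}

By \cite{CE} we can write $\cL^\dagger\rho=\Theta(\rho)+G\rho+\rho G^*$, with $G\in\cA$ and $\Theta$ completely positive on $\cA$. Extend $\Theta$ to all $d\times d$ matrices by composing it with the conditional expectation onto $\cA$. It then has a Kraus form $\Theta(A)=\sum_jV_jAV_j^*$.

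Both terms of $X^2H$ in \eqref{eq:derivatives} can be unbounded near the boundary of $\Dens$. The next estimate shows that the positive one compensates for the other.

\begin{proposition}\label{prop:semiconvex}
Let $Y(\rho):=\|\Theta(\rho)\|_\rho^2$. For all $\rho\in\Dens_+$ and $Z\in\cT$,
\begin{align}
X^2H(\rho)&\ge\tfrac12Y(\rho)-C,\label{eq:semiconvex}\\
\mathrm dH(Z)^2+\mathrm dI(Z)^2&\le C\big(1+Y(\rho)\big)\frac{|Z|^2}{p(\rho)}.\label{eq:gradbound}
\end{align}
\end{proposition}

\begin{proof}
Put $J:=\Theta(\rho)\ge0$, $D:=G\rho+\rho G^*$, and $\ell_a:=1+|\log p_a|$. The entries of $J$ are bounded, and $D_{ab}=G_{ab}p_b+\overline{G_{ba}}p_a$. We use the elementary inequalities
\begin{equation}\label{eq:theta}
\theta_{ab}\le(p_ap_b)^{-1/2},\qquad\log p_b-\log p_a\le p_b\theta_{ab}\le\ell_a+\ell_b .
\end{equation}
Since $J_{aa}^2/p_a\le Y$, we have
\begin{equation}\label{eq:Jaa}
J_{aa}\le(Yp_a)^{1/2},\qquad\text{hence}\qquad\ell_aJ_{aa}^{1/2}\le CY^{1/4}.
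\end{equation}
The term containing $\log\sigma$ in $X^2H$ is bounded. Expanding the rest, we obtain
\begin{align*}
X^2H\ge Y-C&+\Big(\|D\|_\rho^2+2\Tr[G\rho G^*\log\rho]\Big)+2\ip{J,D}_\rho\\
&+\sum_a\log p_a\,\Big(\Theta(J)+\Theta(D)+GJ+JG^*+G^2\rho+\rho G^{*2}\Big)_{aa}.
\end{align*}
We estimate these terms in turn.

\smallskip
\emph{Terms without $\Theta$.}
We have $|D_{ab}|^2\ge|G_{ab}|^2p_b^2+|G_{ba}|^2p_a^2-Cp_ap_b$. By \eqref{eq:theta},
\[
\|D\|_\rho^2+2\Tr[G\rho G^*\log\rho]\ge2\sum_{a,b}|G_{ab}|^2p_b\big(p_b\theta_{ab}+\log p_a\big)-C\ge2\sum_{a,b}|G_{ab}|^2p_b\log p_b-C\ge-C .
\]
Moreover $|(G^2\rho+\rho G^{*2})_{aa}|\le Cp_a$, so the contribution of this term is bounded.

\smallskip
\emph{Terms with one factor $\Theta$.}
Since $|J_{ab}|\le(J_{aa}J_{bb})^{1/2}$, the bounds \eqref{eq:theta} and \eqref{eq:Jaa} give
\[
|\ip{J,D}_\rho|\le C\sum_{a,b}(J_{aa}J_{bb})^{1/2}(\ell_a+\ell_b)\le CY^{1/4}.
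\]
Note that $J_{aa}=|J^{1/2}e_a|^2=\sum_j|\rho^{1/2}V_j^*e_a|^2$. The Cauchy--Schwarz inequality therefore yields
\[
|\Theta(D)_{aa}|+|(GJ+JG^*)_{aa}|\le CJ_{aa}^{1/2}.
\]
By \eqref{eq:Jaa}, these terms contribute at most $CY^{1/4}$ in absolute value.

\smallskip
\emph{The term $\Theta(J)$.}
Let $w_{ab}:=\sum_j|(V_j)_{ab}|^2\le C$. Then $J_{aa}=\sum_bw_{ab}p_b\ge w_{ab}p_b$ for each $b$. A positive $d\times d$ matrix is at most $d$ times its diagonal part. Hence
\[
0\le\Theta(J)_{aa}\le d\sum_bw_{ab}J_{bb}\le d\sum_bw_{ab}(Yp_b)^{1/2}\le CY^{1/2}J_{aa}^{1/2}.
\]
By \eqref{eq:Jaa}, this term contributes at most $CY^{3/4}$ in absolute value.

\smallskip
Altogether $X^2H\ge Y-C(1+Y^{3/4})$, which implies \eqref{eq:semiconvex}.

To prove \eqref{eq:gradbound}, let $\ell:=\max_a\ell_a\le Cp(\rho)^{-1/2}$. The quantities $\Tr[\xi Z]$, $\Tr[\xi\cL^\dagger Z]$, and $\ip{Z,D}_\rho$ are bounded by $C\ell|Z|$ in absolute value; for the last one use \eqref{eq:theta}. Finally, $\ip{Z,J}_\rho^2\le Y\|Z\|_\rho^2\le Y|Z|^2/p(\rho)$. The claim follows from \eqref{eq:derivatives}.
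\end{proof}

Define $q(A):=-\ip{A,\cL^\dagger A}_\sigma$ for $A\in\cT$. Taylor expansion at $\sigma$ gives
\begin{equation}\label{eq:taylor}
H(\sigma+A)=\tfrac12\|A\|_\sigma^2+O(|A|^3),\qquad I(\sigma+A)=q(A)+O(|A|^3).
\end{equation}
In particular $q\ge0$. The equivalence of $(a)$ and $(b)$ in the next lemma is due to Gao and Guo \cite{GG}. We include the short argument because we need the estimates \eqref{eq:coercive}.

\begin{lemma}\label{lem:coercive}
The following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $q$ is positive definite;
\item a modified logarithmic Sobolev inequality holds;
\item $\kappa>-\infty$.
\end{enumerate}
They hold under \textsc{bkm}-detailed balance. If they hold, then $\kappa$ is finite, and for $\rho\in\Dens_+$, $Z\in\cT$, and $t\ge0$,
\begin{equation}\label{eq:coercive}
I(\rho)\ge c|\rho-\sigma|^2,\qquad|S_tZ|\le Ce^{-\kappa t}|Z| .
\end{equation}
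\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, $(b)$ implies $(a)$. Assume $(a)$, and put $A=\rho-\sigma$. For a small fixed $\eps>0$, convexity and \eqref{eq:taylor} give $I(\rho)\ge\eps^{-1}I(\sigma+\eps A)\ge c|A|^2$. Since $H$ is bounded on $\Dens$, we also have $H(\rho)\le C|A|^2$, and $(b)$ follows. Near $\sigma$ we have $X^2H=XI=O(|A|^2)$. Together with \eqref{eq:semiconvex} this gives $X^2H\ge-C|A|^2\ge-CI$ on $\Dens_+$. So \eqref{eq:BE} holds with a fixed $\lambda$ for initial states in $\Dens_+$, and by continuity for those in $\Dens$. This is $(c)$.

Assume $(c)$, and let $\lambda<\kappa$. Then $I(S_t\rho)\le e^{-2\lambda t}I(\rho)$, so \eqref{eq:taylor} yields
\begin{equation}\label{eq:qdecay}
q(S_tZ)\le e^{-2\lambda t}q(Z).
\end{equation}
If $q(Z)=0$, then $\partial_t\|S_tZ\|_\sigma^2=-2q(S_tZ)=0$ for all $t$. As $S_tZ\to0$, we get $Z=0$. This proves $(a)$. Letting $\lambda\uparrow\kappa$ in \eqref{eq:qdecay} shows that $\kappa<\infty$ and gives the second bound in \eqref{eq:coercive}.

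Under \textsc{bkm}-detailed balance, $q$ is the quadratic form of an operator on $\cT$ that is selfadjoint, non-negative, and invertible. So $(a)$ holds.
\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of Theorem \ref{thm:QMS}]
Statements $(1)$ and $(2)$ are equivalent by Lemma \ref{lem:coercive}. As in the proof of Theorem \ref{thm:metric}, statement $(3)$ implies $\lambda\le\kappa$, and hence $(2)$. It remains to construct $g$ for a given $\lambda<\kappa$.

The manifold $M$ is invariant under $S_t$, by \eqref{eq:pmin} and the invertibility of $S_t$. It is also connected. Indeed, $\cA=\C\sigma\oplus(\cT+i\cT)$ is an invariant decomposition that is orthogonal for $\ip{\cdot,\cdot}_\sigma$, so \textsc{bkm}-detailed balance always holds if $\dim\cT=1$. Let $B[Z]:=|Z|^2$ and $F:=I-2\lambda H$. From $X^2H\ge2\kappa I$ we get
\begin{equation}\label{eq:XF}
XF\ge2(\kappa-\lambda)I\ge c|\rho-\sigma|^2,\qquad X^2H=XF+2\lambda I\le C\,XF .
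\end{equation}

\smallskip
\emph{The tensors $g_0$ and $Q$.}
Suppose first that \textsc{bkm}-detailed balance holds. Then \cite[Theorem 1.2]{BM} provides a smooth metric $g_0$ on $\Dens_+$ with $g_0X=\mathrm dH$. By \eqref{eq:coercive}, the eigenvalues of $-\cL^\dagger$ on $\cT$ are at least $\kappa$. So $\cD g_0$ is positive definite near $\sigma$. Define $Q$ by \eqref{eq:Q}, with $\eta$ compactly supported.

In the other case, take $g_0:=B^H$ and $Q:=B^F$. Let $r=|\rho-\sigma|$. Near $\sigma$, the norm of $X$ is comparable to $r$, the forms $\mathrm dH$ and $\mathrm dF$ are $O(r)$, and $XH$ and $XF$ are at least $cr^2$. By Lemma \ref{lem:local}, $g_0$ and $Q$ are comparable to $B$ near $\sigma$. The coefficients of $g_0$ are sums of constants and quotients of smooth functions, where the numerators vanish to second order at $\sigma$ and the denominators are at least $cr^2$. Their first derivatives are therefore $O(1/r)$. Since $X=O(r)$, the tensor $\cD g_0$ is bounded near $\sigma$.

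In both cases we conclude that, for each $\eps>0$,
\begin{equation}\label{eq:interior}
g_0,\ \cD g_0,\ Q\ \text{ are bounded, and }\ Q\ge c_\eps B,\quad\text{on }M\cap\{p\ge\eps\}.
\end{equation}
By \eqref{eq:pmin}, \eqref{eq:coercive}, and \eqref{eq:interior}, the tensors $e^{2\lambda t}S_t^*b$ for $b\in\{g_0,\cD g_0,Q\}$ are $O(e^{-2(\kappa-\lambda)t})$ on compact subsets of $M$. Proposition \ref{prop:key} gives a smooth metric $g$ that satisfies $(a)$ and is comparable to $g_\infty$.

\smallskip
\emph{Bounds on $g$.}
Outside a fixed neighbourhood of $\sigma$, the inequalities \eqref{eq:semiconvex} and \eqref{eq:XF} give $1+Y\le C\,XF$. Then \eqref{eq:gradbound} shows that $\mathrm dF(Z)^2/XF\le C|Z|^2/p(\rho)$ there. Together with \eqref{eq:interior} this yields $Q\le CB/p$ on all of $M$. Using \eqref{eq:pmin} and \eqref{eq:coercive} once more, we find $g_\infty\le CB/p$.

For a lower bound, choose $t_0$ such that $S_t\rho\ge\sigma/2$ for all $t\ge t_0$ and all $\rho\in\Dens$. By \eqref{eq:interior} and the invertibility of $S_t$,
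\[
g_\infty[Z]\ge c\int_{t_0}^{t_0+1}|S_tZ|^2\dd t\ge c|Z|^2 .
\]
We have shown that
\begin{equation}\label{eq:gbounds}
c|Z|^2\le g_\rho[Z]\le C\,\frac{|Z|^2}{p(\rho)}\qquad(\rho\in M,\ Z\in\cT).
\end{equation}

\smallskip
\emph{The distance.}
Let $\rho\ne\nu$ be in $M$. By \eqref{eq:gbounds} we have $d_g(\rho,\nu)\ge c|\rho-\nu|$. Put $\eps:=|\rho-\nu|/4<1/2$, and join the four points
\[
\rho,\qquad(1-\eps)\rho+\eps\sigma,\qquad(1-\eps)\nu+\eps\sigma,\qquad\nu
\]
by straight segments. The outer segments have length at most $C\int_0^\eps s^{-1/2}\dd s$, and the middle one has length at most $C\eps^{-1/2}|\rho-\nu|$. If the middle segment meets $\sigma\notin M$, a detour of arbitrarily small length avoids that point, because $g$ is bounded near $\sigma$. Hence $d_g(\rho,\nu)\le C|\rho-\nu|^{1/2}$.

It follows that the completion of $(M,d_g)$ is $\Dens$, with its usual topology and a distance $W$ that obeys the same bounds. It is a compact length space, and therefore a geodesic space. This proves $(b)$.

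Both $H$ and $S_t$ are continuous on $\Dens$, so \eqref{eq:intEVI} extends from $(M,d_g)$ to $(\Dens,W)$. Subtracting $W^2(x,y)$, dividing by $2t$, and letting $t\downarrow0$ gives \eqref{eq:EVI} at time $0$. The semigroup property gives it at all times. By \cite[Theorem 3.2]{DS}, an $\EVI_\lambda$ flow forces $\lambda$-convexity along every geodesic. This proves $(c)$, and with it $(3)$.
\end{proof}

\subsection{Comparison with transport metrics}

Any gradient structure with a finite lower Hessian bound can be improved to an almost optimal one by a bounded deformation. We write $b\asymp b'$ if $cb'\le b\le Cb'$ on $\Dens_+$.

\begin{corollary}\label{cor:bilip}
Let $g_0$ be a smooth metric on $\Dens_+$ with $g_0X=\mathrm dH$ and $\Hess_{g_0}H\ge-Kg_0$ for some $K\in\R$. For every $\lambda<\kappa$ there is a smooth metric $g\asymp g_0$ with $gX=\mathrm dH$ and $\Hess_gH>\lambda g$. This applies to the discrete transport metric of every irreducible reversible Markov chain on a finite set.
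\end{corollary}

\begin{proof}
We have $\kappa\ge-K$, so \eqref{eq:coercive} and \eqref{eq:XF} are available. Choose $k>0$ so large that $B:=\cD g_0+kg_0\ge g_0$. Then $BX=\mathrm dF+k\,\mathrm dH$. By \eqref{eq:XF},
\[
g_0[X]\le B[X]=XF+kI\le C\,XF .
\]
Since $\mathrm dF=BX-kg_0X$, the Cauchy--Schwarz inequality gives $\mathrm dF(Z)^2\le C\,(XF)\,B[Z]$. So \eqref{eq:compare} holds uniformly. Define $Q$ by \eqref{eq:Q} with this $B$ and a compactly supported $\eta$. Then $Q\asymp B$ by Lemma \ref{lem:local}.

Proposition \ref{prop:key} applies as in the previous proof. By \eqref{eq:resolvent}, the resulting metric satisfies
\[
g\asymp\int_0^\infty e^{2\lambda t}S_t^*B\dd t=g_0+k\int_0^\infty e^{2\lambda t}S_t^*g_0\dd t .
\]
The Hessian bound gives $S_t^*g_0\le e^{2Kt}g_0$. For $t\ge t_0$ all trajectories lie in the compact set $\{\rho\ge\sigma/2\}$, so \eqref{eq:coercive} gives $S_t^*g_0\le Ce^{-2\kappa t}S_{t_0}^*g_0$. Hence the last integral is at most $Cg_0$.

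For the last assertion we use a theorem of Mielke \cite{Mie13}: for every such chain, the Hessian of the entropy in the discrete transport metric is bounded below.
\end{proof}

The transport metrics of \cite{Maas,Mie11,CM17,MM} have a further property: the action $(\rho,Z)\mapsto g_\rho[Z]$ is jointly convex. This property cannot be added to Theorem \ref{thm:QMS}, nor to \cite[Theorem 1.2]{BM}. The generator below appears, for a different purpose, in \cite[Section 5]{LWW}.

\begin{proposition}\label{prop:notransport}
Let $\cL^\dagger\rho=V\rho V^*-\frac12(V^*V\rho+\rho V^*V)$ with $V=\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$. This generator is ergodic and satisfies \textsc{bkm}-detailed balance. However, no metric $g$ on $\Dens_+$ with $gX=\mathrm dH$ has a jointly convex action.
\end{proposition}

\begin{proof}
The state $\sigma=\frac15\operatorname{diag}(1,4)$ and the three Pauli matrices are eigenvectors of $\cL^\dagger$, with eigenvalues $0,-\frac12,-\frac92,-5$. They are mutually orthogonal for $\ip{\cdot,\cdot}_\sigma$. This proves the first assertion.

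Suppose that $gX=\mathrm dH$ and that the action is jointly convex. Fix $\rho\in\Dens_+$, and let $\xi=\log\rho-\log\sigma$. The function
\[
k(\nu):=\sup_{Z\in\cT}\big\{2\Tr[\xi Z]-g_\nu[Z]\big\}
\]
is non-negative and concave on $\Dens_+$. Choosing $Z=X(\nu)$ gives $k(\nu)\ge m(\nu):=-2\Tr[\xi\cL^\dagger\nu]-I(\nu)$, with equality at $\nu=\rho$. So the tangent plane of $m$ at $\rho$ lies above $k$. By \eqref{eq:derivatives} and the identity $\ip{\rho,\cL^\dagger\rho}_\rho=\Tr[\cL^\dagger\rho]=0$, we obtain
\begin{equation}\label{eq:necessary}
0\le m(\rho)+\mathrm dm|_\rho(\nu-\rho)=\ip{\nu,\cL^\dagger\rho}_\rho-\Tr[\xi\cL^\dagger\nu].
\end{equation}
By continuity this holds for all $\nu\in\Dens$.

Let $\Pi$ be the orthogonal projection onto the eigenvector $(1,\sqrt2)$ of $V$, and let $\Pi'=\mathbf 1-\Pi$. A direct computation gives
\[
\Tr[\Pi'\cL^\dagger\Pi]=0,\qquad\Tr[\Pi\cL^\dagger\Pi']=-\Tr[\Pi'\cL^\dagger\Pi']=1.
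\]
For $\nu=\Pi'$ and $\rho=(1-\eps)\Pi+\eps\Pi'$, the right-hand side of \eqref{eq:necessary} equals
\[
-1+\log\frac{\eps}{1-\eps}+\Tr[(\log\sigma)\,\cL^\dagger\Pi'].
\]
This is negative for small $\eps$, a contradiction.
\end{proof}

\end{document}
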